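\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Fluctuations of the Parabolic Anderson Model in Hyperbolic Spaces at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve the parabolic Anderson model on the hyperbolic space $\mathbb H^d$, $d\ge2$, with a Gaussian noise that is white in time and whose spatial covariance is a bounded function $F$ of the distance. We determine the order of the fluctuations of the KPZ height $\log u(t,x)$ at every temperature: its variance is comparable to $1+\int_0^tF(r)dr$. If $F$ decays with power $\alpha$, the variance is therefore bounded for $\alpha>1$, of order $\log t$ for $\alpha=1$, and of order $t^{1-\alpha}$ for $\alpha<1$, however strong the noise is.

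The main step is to prove that the associated directed polymer is ballistic at every temperature. For $\alpha<1$ we also obtain a central limit theorem with explicit variance whenever the quenched Lyapunov exponent vanishes. This includes the sub-exponential phase found by Geng and Ouyang.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $M\triangleq\mathbb H^d$ ($d\ge2$) be the hyperbolic space of curvature $-1$, with distance $\rho$ and base point $o$. This paper concerns the It\^o--Walsh solution of the parabolic Anderson model (PAM)
\begin{equation}\label{eq:PAM}
\partial_tu=\Delta u+\beta u\dot W,\qquad u(0,\cdot)\equiv1,
\end{equation}
where $\beta>0$ is the inverse temperature and $W$ is a centered Gaussian field with
\[
\E[W(r,x)W(t,y)]=(r\wedge t)F(\rho(x,y)).
\]
Our only assumptions on the positive definite kernel $F(\rho(x,y))$ are that
\[
F\text{ is continuous},\qquad F\ge0,\qquad F(0)>0,\qquad \lim_{r\to\infty}F(r)=0.
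\]
Such kernels with $F(r)\sim Ar^{-\alpha}$ exist for every $\alpha>0$ \cite[Section 4]{GO25}.

The field $\log u$ is the Cole--Hopf solution of the KPZ equation on $M$. It is also the free energy of the directed polymer
\[
Q_t(dB)\propto\exp\Big(\beta\int_0^tW(dr,B_r)\Big)\mathbb P_o(dB),
\]
where $\mathbb P_o$ is the law of the Brownian motion with generator $\Delta$ started at $o$. The quenched Lyapunov exponent
\[
\gamma=\gamma(\beta)\triangleq\lim_{t\to\infty}\frac1t\E\log u(t,x)\le0
\]
distinguishes the delocalized phase $\gamma=0$ from the localized, or strong coupling, phase $\gamma<0$ (see \cite{Co17,CSZ21}). Two basic problems are to find the size of the fluctuations of $\log u$ and the distance travelled by the polymer. In $\mathbb R^d$, the classical results on the first problem are as follows.
\begin{itemize}
\item[\bf (i)] For $d=1$ and space-time white noise, the fluctuations are of order $t^{1/3}$ \cite{ACQ11,BQS11}.
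\item[\bf (ii)] For $d\ge3$, short-range noise and small $\beta$, they are bounded \cite{MSZ16}.
\end{itemize}
For short-range noise at strong coupling in $d\ge2$, the fluctuation exponent is, to our knowledge, not known.

In negative curvature, the work on \eqref{eq:PAM} has been based on moments. Baudoin, Chen and Ouyang \cite{BCO24} obtained moment bounds on Cartan--Hadamard manifolds, and Chen \cite{Ch26} classified invariant measures in the $L^2$-region. Geng and Ouyang \cite{GO25} showed that the decay exponent $\alpha=1$ is critical for the second moment on $\mathbb H^d$. For small $\beta$, this moment is bounded when $\alpha>1$, while its logarithm is of order $t^{1-\alpha}$ when $\alpha<1$. For large $\beta$ it grows exponentially, whatever $\alpha$ is. They asked which fluctuation regimes and which behavior of the polymer lie behind this phase diagram. The second moment cannot answer this at large $\beta$, since it is dominated by rare environments.

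A heuristic argument suggests what to expect. The variance of $\log u(t,x)$ is an average of $\beta^2\int_0^tF(\rho(B_r,B'_r))dr$, where $B,B'$ are polymers in two partially independent environments. If they separate at linear speed, as hyperbolic Brownian motions do, then the variance is of order
\[
S(t)\triangleq1+\int_0^tF(r)\,dr .
\]
At low temperature the polymer is far from Brownian. It might remain close to $o$, and the two copies might follow a common favorable route. Our main result is that the prediction is nevertheless correct for all $\beta$.

\begin{thm}\label{thm:main}
Let $\beta>0$ be arbitrary.
\begin{itemize}
\item[(a)] There exist $c,C>0$ such that for all $t\ge1$ and $x\in M$,
\[
cS(t)\le\Var\big(\log u(t,x)\big)\le CS(t)
\]
and
\[
\PP\Big(\big|\log u(t,x)-\E\log u(t,x)\big|\ge c\sqrt{S(t)}\Big)\ge c .
\]
\item[(b)] If $F(r)=O(e^{-sr})$ for every $s<(d-1)/2$, for instance if $F$ has compact support, then
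\[
\sup_{t\ge0}\Var\big(\log u(t,x)\big)\le\frac{2\beta^2F(0)}{(d-1)^2}.
\]
\end{itemize}
\end{thm}

Thus the centered height is tight if and only if $F$ is integrable. When $F(r)\asymp r^{-\alpha}$ at infinity, one has for every $\beta>0$ and every $d\ge2$
\[
\Var\big(\log u(t,x)\big)\asymp
\begin{cases}1,&\alpha>1,\\ \log t,&\alpha=1,\\ t^{1-\alpha},&\alpha<1.\end{cases}
\]
The threshold $\alpha=1$ disappears from the growth order of the second moment at large $\beta$, but it governs the typical behavior of the solution at all temperatures. The reason is the following result on the path, which is the main part of the proof.

\begin{thm}\label{thm:ball}
Let $\beta>0$ be arbitrary. There exist $\delta,c,C>0$ such that for all $t\ge r\ge1$,
\begin{gather*}
\E Q_t\big(\rho(o,B_t)\le\delta t\big)\le Ce^{-ct},\qquad
\E Q_t\big(\rho(o,B_r)\le\delta r\big)\le C/r,\\
\E Q_t\big[\rho(o,B_r)^2\big]\le Cr^2 .
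\end{gather*}
\end{thm}

When the speed of the polymer is known, the method gives the limit law as well. We say that the polymer \emph{has speed $v$} if, for all $\xi\in(0,1)$ and $\varepsilon>0$,
\[
\lim_{t\to\infty}\E Q_t\big(|\rho(o,B_{\xi t})-v\xi t|>\varepsilon t\big)=0.
\]
By Theorem \ref{thm:ball}, such a speed is necessarily positive.

\begin{thm}\label{thm:clt}
Suppose that $F(r)\sim Ar^{-\alpha}$ with $A>0$ and $\alpha\in(0,1)$.
\begin{itemize}
\item[(a)] If the polymer has speed $v$, then as $t\to\infty$,
\begin{gather*}
\Var\big(\log u(t,x)\big)\sim\Sigma_t^2\triangleq\frac{\beta^2A\,t^{1-\alpha}}{(1-\alpha)(2v)^{\alpha}},\\
\frac{\log u(t,x)-\E\log u(t,x)}{\Sigma_t}\Longrightarrow N(0,1).
\end{gather*}
\item[(b)] If $\gamma(\beta)=0$, the polymer has speed $d-1$. One has $\gamma(\beta)=0$ whenever $\E[u(t,x)^2]=e^{o(t)}$, and also whenever $\beta^2F(0)\le2(d-1)^2$.
\end{itemize}
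\end{thm}

In particular, $\log u$ is asymptotically Gaussian in the whole sub-exponential phase of \cite{GO25}. We do not prove that the speed exists when $\gamma<0$, so in that phase Theorem \ref{thm:clt} is conditional. Nor do we identify a limit law for integrable $F$. Theorems \ref{thm:main} and \ref{thm:ball} are unconditional.

The proof has three steps. First, the mean square gradient of $\log u$ is at most $\beta^2F(0)/2$ at all times. The isometry group acts on functionals of an exponentially decorrelating noise with a spectral gap, so this gradient bound controls the variance caused by such a noise. Polynomially decaying noise has no spectral gap, and its slow modes must be treated by following the polymer. Second, we prove Theorem \ref{thm:ball} using fractional moments. If slow paths carried the full free energy, we show that the polymer would visit a fixed ball at a positive rate. The variance would then grow linearly, which the first step excludes. Third, we show that two polymers sharing only the slow modes leave in different directions.

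\begin{rem}
The closest results that we know concern other models. For polymers on a tree that never backtrack, the theory of branching random walks applies \cite{DS88,DH91}. In \eqref{eq:PAM} paths can meet again, and that recursive independence is lost. Benjamini and Zeitouni \cite{BZ12} extended the argument of Dekking and Host \cite{DH91} to prove tightness of point-to-sphere first passage times on graphs including hyperbolic lattices. Benjamini and Maillard \cite{BM14} proved a logarithmic fluctuation bound for first passage percolation on the product of a tree and $\mathbb Z$. Growth models on trees have been studied numerically in \cite{Ol21}. The PAM on $\mathbb H^d$ with a time-independent potential, which behaves quite differently, is treated in \cite{GX25,GWX25}.
\end{rem}

\begin{rem}
Several tools have earlier sources. The spectral gap is a continuum version of the one for factors of i.i.d.\ on nonamenable groups \cite{LN11,BSV15}, and its improvement in high Wiener chaos is the tensor power principle of \cite{CHH88}. Gradients and variances of growing surfaces on $\mathbb Z^d$ are compared by Chatterjee \cite{Cha23}. Submultiplicative fractional moments were used for polymers by Comets and Vargas \cite{CV06}. Inequality \eqref{eq:schur} below is of Haagerup type \cite{Ha79}. The plan of Section \ref{sec:slow} was suggested by Hutchcroft's proof of ballisticity for self-avoiding walk on nonunimodular graphs \cite{Hu19}.
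\end{rem}

\section{Upper estimates}

In this section, we prove Theorem \ref{thm:main}-(b) and reduce the upper bound in Theorem \ref{thm:main}-(a) to an estimate on the path. Throughout the paper,
\[
\kappa\triangleq d-1,\qquad\lambda_0\triangleq\kappa^2/4,\qquad a\triangleq\beta^2F(0)/2 .
\]
We write $D_R$ for the closed ball of radius $R$ about $o$, $P_t=e^{t\Delta}$ for the heat semigroup and $p_t$ for its kernel. Positive constants $c,C$ may change from line to line and may depend on $d,F,\beta$.

\subsection{Partition functions and their derivatives}

For a continuous path $\omega$, set $H_{r,t}(\omega)\triangleq\int_r^tW(d\tau,\omega_\tau)$. Let
\[
Z_{r,t}(x,y)\triangleq p_{t-r}(x,y)\,\mathbb E\big[e^{\beta H_{r,t}(B)-a(t-r)}\,\big|\,B_r=x,\ B_t=y\big],
\]
where $\mathbb E$ averages over the Brownian bridge only. We regard these kernels as integral operators, so that $Z_{r,t}Z_{t,T}=Z_{r,T}$. They are independent over disjoint time intervals, and their law is invariant under isometries and time shifts. Put
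\[
Z_t\triangleq Z_{0,t}\one,\qquad h_t\triangleq\log Z_t .
\]
By the Feynman--Kac formula (see \cite[Section 2.1]{GO25}) and time reversal of the noise, the fields $u(t,\cdot)$ and $Z_t$ have the same law for each $t$. An omitted space variable is understood to be $o$. We write $\pi_{r,t}$ for the law of $B_r$ under $Q_t$, and $q_{r,t}\triangleq\E\pi_{r,t}$.

Let $X$ be the average of $e^{\beta H_{r,r+\tau}-a\tau}$ under a probability measure on paths. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\begin{gathered}
\E X=1,\qquad\E\log X\ge-a\tau,\\
\E X^\theta\ge e^{-a\theta(1-\theta)\tau}\ \ (0\le\theta\le1),\qquad
\E X^b\le e^{ab(b-1)\tau}\ \ (b\notin[0,1]).
\end{gathered}
\end{equation}
These bounds also hold conditionally when the path measure is random and independent of the noise on $[r,r+\tau]$. Since $Z_{t+\tau}=Z_{0,\tau}(Z_{\tau,\tau+t}\one)$ and $Z_t(o)$ is a martingale in $t$, one obtains
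\begin{equation}\label{eq:heat}
\E\log P_\tau Z_t\le\E h_{t+\tau}+a\tau\le\E h_t+a\tau .
\end{equation}
Next, $Z_{r+t}(o)=Z_r(o)\int Z_{r,r+t}\one\,d\pi_{r,r}$. By Jensen's inequality and independence, $\E h_t$ and $\log\E Z_t^\theta$ ($0\le\theta\le1$) are therefore superadditive in $t$. Hence $\gamma$ exists, and so does
\begin{equation}\label{eq:Lambda}
\Lambda(\theta)\triangleq\lim_{t\to\infty}\frac1t\log\E Z_t^\theta=\sup_{t>0}\frac1t\log\E Z_t^\theta .
\end{equation}

We use standard facts from Gaussian analysis \cite{Nu06,Us95}: the Clark--Ocone formula, Nelson's hypercontractivity, and the bound $\E e^{b(Y-\E Y)}\le e^{b^2L^2/2}$ for a functional $Y$ whose Malliavin derivative has norm at most $L$. For finite measures on $M$ write
\[
\|\mu\|_F^2\triangleq\iint F(\rho(y,z))\,\mu(dy)\mu(dz).
\]
The Malliavin derivative of $h_t(o)$ is $r\mapsto\beta\pi_{r,t}$, $r\in[0,t]$. Its squared norm is $\beta^2\int_0^t\|\pi_{r,t}\|_F^2dr\le2at$. It follows that for every $\varepsilon>0$,
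\begin{equation}\label{eq:conc}
\theta\gamma\le\Lambda(\theta)\le\theta\gamma+a\theta^2,\qquad
\PP\big(h_t\le(\gamma-\varepsilon)t\big)\le C_\varepsilon e^{-c_\varepsilon t}.
\end{equation}
Projecting on the first Wiener chaos gives
\begin{equation}\label{eq:chaos}
\Var(h_t)\ge w_t^2\triangleq\beta^2\int_0^t\|q_{r,t}\|_F^2\,dr .
\end{equation}
Finally, $D_R$ can be partitioned into finitely many sets on whose pairs of points $F(\rho)\ge F(0)/2$. As $F\ge0$, the Cauchy--Schwarz inequality shows that
\begin{equation}\label{eq:cover}
\|\mu\|_F^2\ge c_R\,\mu(D_R)^2\qquad\text{for every positive measure }\mu .
\end{equation}

\subsection{Heat kernel and spherical functions}

By \cite[Theorem 3.1]{DM88}, uniformly in $t>0$ and $\rho=\rho(x,y)$,
\begin{equation}\label{eq:DM}
p_t(x,y)\asymp t^{-d/2}e^{-\lambda_0t-\rho^2/4t-\kappa\rho/2}(1+\rho+t)^{\frac{d-3}2}(1+\rho).
\end{equation}
We record three immediate consequences:
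\begin{align}
p_1(x,y)&\le Cp_2(x,y')&&\text{if }\rho(y,y')\le2,\label{eq:K1}\\
e^{\rho(x,y)^2/8t}p_t(x,y)&\le Ce^{\lambda_0t}p_{2t}(x,y)&&\text{for all }t>0,\label{eq:K2}\\
p_t(x,y)&\ge e^{-C_1t}&&\text{if }t\ge1,\ \rho(x,y)\le t.\label{eq:K3}
\end{align}
The second one already bounds the speed from above.

\begin{lem}\label{lem:fast}
For $0<r\le t$, one has $\int\rho(o,y)^2q_{r,t}(dy)\le C(r+r^2)$.
\end{lem}
\begin{proof}
Let $U\triangleq Z_{r,t}\one$ and $\psi(y)\triangleq\rho(o,y)^2/8r$. By Jensen's inequality,
\[
\int\psi\,d\pi_{r,t}\le\log Z_{0,r}(e^\psi U)(o)-h_t(o).
\]
Average first over the noise on $[0,r]$, and then use \eqref{eq:K2} and \eqref{eq:heat}. This gives
\[
\E\log Z_{0,r}(e^\psi U)\le\E\log P_r(e^\psi U)\le C+\lambda_0r+2ar+\E h_{t-r}.
\]
On the other hand, $\E h_t\ge\E h_{t-r}+\E h_r\ge\E h_{t-r}-ar$.
\end{proof}

For $\lambda\ge0$, let $\varphi_\lambda$ be the radial solution of $\Delta\varphi=-\lambda\varphi$ with $\varphi(0)=1$, and put $\Xi\triangleq\varphi_{\lambda_0}$. We need the following classical facts (see \cite{He84,FH74}).
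\begin{itemize}
\item[(S1)] (Bochner--Godement theorem.) The continuous positive definite kernels on $M$ that depend only on $\rho$ are exactly the kernels $\int_{[0,\infty)}\varphi_\lambda(\rho)\nu(d\lambda)$ with $\nu$ a finite positive measure. The measure $\nu$ is unique.
\item[(S2)] Let $0\le s\le\kappa/2$ and $\lambda(s)\triangleq s(\kappa-s)$. Then $\varphi_{\lambda(s)}$ is nonincreasing,
\[
e^{-sr}\le\varphi_{\lambda(s)}(r)\le C(1+r)e^{-sr},
\]
and $|\varphi_\lambda|\le\varphi_{\lambda(s)}$ for all $\lambda\ge\lambda(s)$.
\item[(S3)] The mean of $\varphi_\lambda(\rho(y,\cdot))$ over the sphere of radius $r$ about $x$ equals $\varphi_\lambda(r)\varphi_\lambda(\rho(x,y))$. Also, $P_t$ multiplies $\varphi_\lambda(\rho(y,\cdot))$ by $e^{-\lambda t}$.
\end{itemize}
Integrating $(\sinh^\kappa r\,\varphi_\lambda')'=-\lambda\sinh^\kappa r\,\varphi_\lambda$ and using $|\varphi_\lambda|\le1$, one finds $|\varphi_\lambda'|\le\lambda/\kappa$. Hence
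\begin{equation}\label{eq:lip}
1-\varphi_\lambda(r)\le\lambda r/\kappa .
\end{equation}
Moreover, for $R\ge1$ and $\psi\ge0$ supported in $D_R$,
\begin{equation}\label{eq:schur}
\iint\Xi(\rho(y,z))\psi(y)\psi(z)\,dydz\le CR^3\int\psi^2,\qquad C=C(d).
\end{equation}
Indeed, (S3) gives
\[
\int_{D_R}\Xi(\rho(y,z))\Xi(\rho(o,z))dz=\Xi(\rho(o,y))\int_{D_R}\Xi(\rho(o,z))^2dz,
\]
and the last integral is at most $CR^3$ by (S2). So \eqref{eq:schur} is the Schur test with weight $\Xi(\rho(o,\cdot))$.

\subsection{A spectral gap estimate}

Write $F=\int\varphi_\lambda\,m(d\lambda)$. Since $F$ vanishes at infinity, $m(\{0\})=0$. Given $s\in(0,\kappa/2)$, split $F$ into its \emph{slow} and \emph{fast} parts
\[
F^\flat\triangleq\int_{(0,\lambda(s))}\varphi_\lambda\,m(d\lambda),\qquad F^\sharp\triangleq F-F^\flat .
\]
Both are positive definite. By (S2), $F^\flat$ is nonnegative and nonincreasing, and
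\begin{equation}\label{eq:split}
|F^\sharp(r)|\le C(1+r)e^{-sr},\qquad F^\flat(0)\to0\ \text{ as }s\downarrow0 .
\end{equation}
We realize the noise as a sum $W=W^\sharp+W^\flat$ of independent noises with these covariances. Let $\cH_n\subseteq L^2(\Omega)$ be the tensor product of the $n$-th Wiener chaos of $W^\sharp$ with the space of square integrable functionals of $W^\flat$. Let $\Pi_n$ be the orthogonal projection on $\cH_n$, so that $\Pi_0=\E[\,\cdot\,|W^\flat]$.

The group $G$ of orientation preserving isometries acts on the two noises. This defines a strongly continuous unitary representation $\sigma\mapsto\mathcal U_\sigma$ on $L^2(\Omega)$ which commutes with every $\Pi_n$. We call $g:M\to L^2(\Omega)$ an \emph{invariant field} if $g(\sigma x)=\mathcal U_\sigma g(x)$ for all $\sigma$ and $x$. Examples are $h_t$ and the powers of $Z_t$. By (S1), an invariant field has a spectral measure $\nu_g$, defined by
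\[
\E[g(x)g(y)]=\int\varphi_\lambda(\rho(x,y))\,\nu_g(d\lambda),
\]
and orthogonality gives $\nu_g=\sum_n\nu_{\Pi_ng}$.

\begin{lem}\label{lem:gap}
Let $n\ge1$ and $s_n\triangleq\min\{ns,\kappa/2\}$. If $g$ is an invariant field with values in $\cH_n$, then $\nu_g$ is carried by $[\lambda(s_n),\infty)$.
\end{lem}
\begin{proof}
Let $\mathcal A_t\triangleq\int_Gp_t(o,\sigma o)\,\mathcal U_\sigma\,d\sigma$, where the Haar measure is normalized to project to the volume measure of $M$. These operators are self-adjoint, preserve $\cH_n$ and satisfy $\mathcal A_t\mathcal A_{t'}=\mathcal A_{t+t'}$. In particular they are nonnegative.

Consider finite sums $X$ of terms $\zeta\,I_n(\psi_1\otimes\cdots\otimes\psi_n)$. Here $\zeta$ is a square integrable functional of $W^\flat$, $I_n$ is the multiple integral with respect to $W^\sharp$, and each $\psi_i$ is the indicator of a bounded time interval times a Dirac mass in space. Such sums are dense in $\cH_n$. Fix $s'\in(0,s_n)$ and write $\rho=\rho(o,\sigma o)$. The isometry formula for $I_n$, together with \eqref{eq:split} and (S2), gives
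\[
|\E[X\,\mathcal U_\sigma X]|\le C_X(1+\rho)^ne^{-ns\rho}\le C_X'\varphi_{\lambda(s')}(\rho).
\]
By (S3), $\E[X\mathcal A_1^kX]\le C'_Xe^{-\lambda(s')k}$ for all $k\ge1$. The spectral measure of $X$ for the operator $\mathcal A_1$ is thus carried by $[0,e^{-\lambda(s')}]$. By density, $\mathcal A_1$ has norm at most $e^{-\lambda(s')}$ on $\cH_n$. Since $\mathcal A_kg(o)=P_kg(o)$, one obtains
\[
\int e^{-\lambda k}\nu_g(d\lambda)=\E[g(o)\mathcal A_1^kg(o)]\le e^{-\lambda(s')k}\,\E[g(o)^2]\qquad\forall k\ge1 .
\]
Hence $\nu_g([0,\lambda(s')))=0$. Now let $s'\uparrow s_n$.
\end{proof}

Define the energy of an invariant field by
\[
\cE(g)\triangleq\int\lambda\,\nu_g(d\lambda)=\sup_{\tau>0}\frac1\tau\E\big[g(o)\big(g(o)-P_\tau g(o)\big)\big].
\]
The second expression shows that $\cE$ is lower semicontinuous for convergence of $g(o)$ in $L^2(\Omega)$. For a smooth field with square integrable derivatives, $\cE(g)=-\E[g\Delta g]=\E|\nabla g|^2$, because $\E[g(x)^2]$ is constant in $x$.

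\begin{lem}\label{lem:energy}
One has $\cE(h_t)\le a$ for all $t\ge0$.
\end{lem}
\begin{proof}
Let $g_r\triangleq\log P_rZ_t$. The field $Z_t$ has moments of all positive and negative orders by \eqref{eq:jensen}, and the derivatives of the heat kernel are integrable. So $g_r$ is smooth for $r>0$, its derivatives have moments of all orders, and $g_r(o)\to h_t(o)$ in $L^2(\Omega)$ as $r\downarrow0$. It satisfies $\partial_rg_r=\Delta g_r+|\nabla g_r|^2$, and $\E\Delta g_r=0$ by invariance. Therefore \eqref{eq:heat} reads
\[
\int_0^\tau\cE(g_r)\,dr=\E g_\tau-\E h_t\le a\tau\qquad\forall\tau>0 .
\]
Thus $\cE(g_r)\le a$ along some sequence $r\downarrow0$, and lower semicontinuity applies.
\end{proof}

Lemma \ref{lem:energy}, combined with \eqref{eq:lip} and with Lemma \ref{lem:gap} respectively, yields
\begin{equation}\label{eq:poinc}
\E\big[(h_t(x)-h_t(y))^2\big]\le\frac{2a}\kappa\rho(x,y),\qquad
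\E\big[(h_t-\Pi_0h_t)^2\big]\le\frac a{\lambda(s)} .
\end{equation}
It remains to handle $\Pi_0h_t$. Let $\mathcal F_r^\flat$ be generated by $W^\flat$ on $[0,r]$. By the Clark--Ocone formula, $\Pi_0h_t-\E h_t$ is the terminal value of a continuous martingale $(N_r)_{r\le t}$ with $N_0=0$ and
\begin{equation}\label{eq:bracket}
\langle N\rangle_t=\beta^2\int_0^t\|\mu_r\|_{F^\flat}^2\,dr,\qquad\mu_r\triangleq\E[\pi_{r,t}\,|\,\mathcal F_r^\flat].
\end{equation}
In particular $\Var(h_t)\le a/\lambda(s)+\beta^2F^\flat(0)t$. Since $s$ can be taken arbitrarily small,
\begin{equation}\label{eq:sublinear}
\Var(h_t)=o(t)\qquad\text{as }t\to\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}-(b)]
Let $0<s<s'<\kappa/2$. The slow part at level $s'$ is at least $m((0,\lambda(s)))e^{-sr}$ by (S2). It is also $O((1+r)e^{-s'r})$, by the hypothesis and \eqref{eq:split}. Hence $m((0,\lambda(s)))=0$, and the slow part at level $s$ vanishes. So $\Var(h_t)\le a/\lambda(s)$, and we let $s\uparrow\kappa/2$.
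\end{proof}

\subsection{Reduction to an escape estimate}

To estimate \eqref{eq:bracket}, define the probability measure $\Gamma_r\triangleq\E[\mu_r\otimes\mu_r]$ on $M\times M$. Its marginals are $q_{r,t}$, and
\[
\E\|\mu_r\|_{F^\flat}^2=\int F^\flat(\rho(y,z))\,\Gamma_r(dy,dz).
\]
The next lemma says that the two points lie in different directions from $o$.

\begin{lem}\label{lem:sep}
If $16\beta^2F^\flat(0)\le\varepsilon$, then for all $0<r\le t$,
\[
\Gamma_r\big(\rho(y,z)\le\rho(o,y)+\rho(o,z)-\varepsilon r\big)\le Ce^{-\varepsilon r/8}.
\]
\end{lem}
\begin{proof}
Take two copies of $(W^\sharp,W^\flat)$ that share $W^\flat$ on $[0,r]$ and are otherwise independent. Let $Q$ be the product of the two polymer measures of length $t$. Then $\Gamma_r$ is the law of $(B_r,B_r')$ under $\E Q$. Let $E$ be the event in the statement, for $(y,z)=(B_r,B'_r)$.

Define $\hat Q$ in the same way as $Q$, with the shared noise deleted. Under $\E\hat Q$, the points $B_r,B_r'$ are independent and have rotation invariant laws. The angle $\Theta$ between them at $o$ therefore has a bounded density. The hyperbolic law of cosines gives
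\[
\cosh\rho(y,z)\ge\sin^2(\Theta/2)\cosh\big(\rho(o,y)+\rho(o,z)\big).
\]
So $\sin^2(\Theta/2)\le2e^{-\varepsilon r}$ on $E$, and $\E\hat Q(E)\le Ce^{-\varepsilon r/2}$.

Now $Q(E)=\hat Q[\one_Ee^Y]/\hat Q[e^Y]$, where $Y\triangleq\beta H^\flat_{0,r}(B)+\beta H^\flat_{0,r}(B')$ is the energy of the two paths in the shared noise. The field $Y$ is independent of $\hat Q$. For fixed paths it is centered Gaussian, with variance at most $4\beta^2F^\flat(0)r\le\varepsilon r/4$. The Cauchy--Schwarz and Jensen inequalities give
\begin{align*}
\E Q(E)\le\E\big[Q(E)^{1/2}\big]&\le\big(\E\hat Q[\one_Ee^Y]\big)^{1/2}\big(\E\hat Q[e^{-Y}]\big)^{1/2}\\
&\le e^{\varepsilon r/8}\big(\E\hat Q(E)\big)^{1/2}\le Ce^{-\varepsilon r/8}.\qedhere
\end{align*}
\end{proof}

Put $V(t)\triangleq\sup_{r\le t}\Var(h_r)$, which is finite. The following estimate is proved in Section \ref{sec:escape}, using only the results obtained up to this point.

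\begin{prop}\label{prop:escape}
There exist $\delta\in(0,1)$ and $C>0$ such that for all $t\ge r\ge1$,
\[
q_{r,t}(D_{\delta r})\le C\,\frac{\min\{r,1+V(t)\}}{r^2}.
\]
\end{prop}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}-(a)]
Fix $s$ with $16\beta^2F^\flat(0)\le\delta$. Lemma \ref{lem:sep} with $\varepsilon=\delta$ and Proposition \ref{prop:escape} imply
\begin{equation}\label{eq:apart}
\Gamma_r\big(\rho(y,z)\le\delta r\big)\le C\,\frac{\min\{r,1+V(t)\}}{r^2}\qquad(1\le r\le t).
\end{equation}
Since $F^\flat$ is nonincreasing, \eqref{eq:poinc} and \eqref{eq:bracket} give
\[
\Var(h_t)\le C+\beta^2\int_0^tF^\flat(\delta r)\,dr+C\int_1^\infty\frac{\min\{r,1+V(t)\}}{r^2}\,dr .
\]
The first integral is at most $\delta^{-1}\int_0^tF^\flat\le CS(t)$, because $F^\sharp$ is integrable. The second equals $1+\log(1+V(t))$. As $S$ and $V$ are nondecreasing, one arrives at
\[
V(t)\le CS(t)+C\log(1+V(t)).
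\]
It follows that $V(t)\le C'S(t)$.
\end{proof}

\section{Escape estimates}\label{sec:escape}

In this section, we prove Proposition \ref{prop:escape} and Theorem \ref{thm:ball}.

\subsection{The critical fractional moment}

The function $\Lambda$ is convex on $[0,1]$ and satisfies $-a\theta(1-\theta)\le\Lambda(\theta)\le0$ by \eqref{eq:jensen}. In particular it is continuous. Together with \eqref{eq:conc}, this shows that
\[
\{\theta\in[0,1]:\Lambda(\theta)=\theta\gamma\}=[0,\theta_*]
\]
for some $\theta_*\in[0,1]$, and that $\theta_*=1$ if and only if $\gamma=0$. Moments of order above $\theta_*$ are carried by rare events. We show that these events decorrelate exponentially in space, even if the noise does not.

\begin{lem}\label{lem:rare}
Let $\theta\in(\theta_*,1)$. There exist numbers $\varepsilon_t\to0$ $(t\to\infty)$ such that
\[
\E\big[Z_t(y)^{\theta/2}Z_t(z)^{\theta/2}\big]\le\big(\Xi(\rho(y,z))+\varepsilon_t\big)\E Z_t^\theta\qquad\forall y,z\in M .
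\]
\end{lem}
\begin{proof}
The number $\eta\triangleq\Lambda(\theta)-\frac43\Lambda(3\theta/4)$ is positive. Otherwise the convex function $\Lambda$ would be linear on $[0,\theta]$, with slope $\gamma$ by \eqref{eq:conc}, contradicting $\theta>\theta_*$. Choose $s$ with $\beta^2F^\flat(0)\le\eta$, and then an integer $n$ with $ns\ge\kappa/2$. Put $g\triangleq Z_t^{\theta/2}$. By Lemma \ref{lem:gap} and (S2),
\[
\E[g(y)g(z)]\le\Xi(\rho(y,z))\,\E[g^2]+\sum_{k<n}\E\big[(\Pi_kg)^2\big].
\]
Let $Y\triangleq\log\E[Z_t^{3\theta/4}\,|\,W^\flat]$. Hypercontractivity from $L^{3/2}$ to $L^2$, applied to $W^\sharp$ for fixed $W^\flat$, gives
\[
\E\big[(\Pi_kg)^2\big]\le2^k\,\E\Big[\E[g^{3/2}\,|\,W^\flat]^{4/3}\Big]=2^k\,\E e^{4Y/3}.
\]
The Malliavin derivative of $Y$ is $3\theta\beta/4$ times an average of the measures $\pi_{r,t}$. Its squared norm is thus at most $(3/4)^2\beta^2F^\flat(0)t$. By Gaussian concentration, Jensen's inequality and \eqref{eq:Lambda},
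\[
\E e^{4Y/3}\le e^{\frac43\E Y+\eta t/2}\le\big(\E Z_t^{3\theta/4}\big)^{4/3}e^{\eta t/2}\le e^{(\Lambda(\theta)-\eta/2)t}.
\]
This is $o(\E Z_t^\theta)$, which proves the lemma.
\end{proof}

\begin{prop}\label{prop:key}
One has $\theta_*>0$. Moreover, for all $\theta\in[\theta_*,1]$, $T>0$ and $R\ge1$,
\begin{equation}\label{eq:key}
\E\int_{D_R}Z_{0,T}(o,y)^\theta dy\le CR^3e^{\Lambda(\theta)T},\qquad C=C(d).
\end{equation}
\end{prop}
\begin{proof}
For $\theta=1$ the left hand side is at most $1$. Let $\theta\in(\theta_*,1)$. Set
\[
\psi\triangleq Z_{0,T}(o,\cdot)\one_{D_R},\qquad U\triangleq Z_{T,T+t}\one,\qquad J\triangleq\E\int\psi^\theta\in(0,\infty).
\]
The fields $\psi$ and $U$ are independent, and $\int\psi U\le Z_{T+t}(o)$. Apply H\"older's inequality, first in space and then on $\Omega$:
\[
J\,\E Z_t^\theta=\E\int(\psi U)^\theta\le\Big(\E\Big[\Big(\int\psi U\Big)^\theta\Big]\Big)^{\frac1{2-\theta}}\Big(\E\Big[\Big(\int(\psi U)^{\theta/2}\Big)^2\Big]\Big)^{\frac{1-\theta}{2-\theta}}.
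\]
By Lemma \ref{lem:rare} and \eqref{eq:schur}, the last expectation is at most $(CR^3+\varepsilon_t|D_R|)J\,\E Z_t^\theta$. Rearranging, one finds
\[
J\le\big(CR^3+\varepsilon_t|D_R|\big)^{1-\theta}\,\frac{\E Z_{T+t}^\theta}{\E Z_t^\theta}.
\]
The lower limit of the last ratio as $t\to\infty$ is at most $e^{\Lambda(\theta)T}$, by the definition of $\Lambda$. This proves \eqref{eq:key} on $(\theta_*,1)$. If $\theta_*<1$, Fatou's lemma and the continuity of $\Lambda$ extend it to $\theta=\theta_*$. If $\theta_*$ were zero, we would obtain $|D_R|\le CR^3$ for all $R\ge1$, which is false.
\end{proof}

\subsection{The weight of slow paths}\label{sec:slow}

For the rest of Section \ref{sec:escape}, put
\[
\theta\triangleq\tfrac34\theta_*,\qquad\hat Z_{r,t}\triangleq e^{-\gamma(t-r)}Z_{r,t},\qquad\hat Z_t\triangleq\hat Z_{0,t}\one,\qquad k_T(x,y)\triangleq\E\big[\hat Z_{0,T}(x,y)^\theta\big].
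\]
The kernel $k_T$ depends only on $\rho(x,y)$. By \eqref{eq:Lambda} and \eqref{eq:key},
\begin{equation}\label{eq:critical}
\E\hat Z_T^{\theta_*}\le1,\qquad\E\int_{D_R}\hat Z_{0,T}(o,y)^{\theta_*}dy\le CR^3\qquad\forall T>0,\ R\ge1 .
\end{equation}

\begin{lem}\label{lem:sub}
Let $T,T'\ge2$. Then
\begin{equation}\label{eq:sub1}
k_{T+T'}(o,z)\le C\int k_{T+1}(o,y)k_{T'+1}(y,z)\,dy .
\end{equation}
Also, for every deterministic $g\ge0$ supported in $D_R$,
\begin{equation}\label{eq:sub2}
\E\big[(\hat Z_{0,T}g(o))^\theta\big]\le C\Big(\int g\Big)^\theta\int_{D_{R+1}}k_{T+1}(o,y)\,dy .
\end{equation}
\end{lem}
\begin{proof}
For $j=1,2$, define
\[
\Phi_j(y)\triangleq\int\hat Z_{0,T-1}(o,x)p_j(x,y)dx,\qquad\Psi_j(y)\triangleq\int p_j(y,x)\hat Z_{T+1,T+T'}(x,z)dx .
\]
The lower bound on $\E X^\theta$ in \eqref{eq:jensen}, applied on the interval $[T-1,T+1]$, shows that
\[
\E\Phi_2(y)^\theta\le Ck_{T+1}(o,y),\qquad\E\Psi_2(y)^\theta\le Ck_{T'+1}(y,z).
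\]
By \eqref{eq:K1}, one has $\Phi_1(y)\le C\Phi_2(y')$ and $\Psi_1(y)\le C\Psi_2(y')$ when $\rho(y,y')\le2$.

Averaging over the noise on $[T-1,T+1]$ and using concavity gives
\[
k_{T+T'}(o,z)\le C\,\E\Big[\Big(\int\Phi_1\Psi_1\Big)^\theta\Big].
\]
Take a maximal $1$-separated set $\{y_i\}$ in $M$. The balls of radius $1$ about its points cover $M$, and the open balls of radius $1/2$ are disjoint. Since $x\mapsto x^\theta$ is subadditive,
\[
\Big(\int\Phi_1\Psi_1\Big)^\theta\le\sum_i\Big(\int_{\rho(y_i,\cdot)\le1}\Phi_1\Psi_1\Big)^\theta\le C\sum_i\int_{\rho(y_i,\cdot)<1/2}(\Phi_2\Psi_2)^\theta\le C\int(\Phi_2\Psi_2)^\theta .
\]
The independence of $\Phi_2$ and $\Psi_2$ now yields \eqref{eq:sub1}.

Similarly, averaging over the noise on $[T-1,T]$ bounds the left hand side of \eqref{eq:sub2} by $C\,\E[(\int\Phi_1g)^\theta]$. It remains to note that $\sup_{D_R}\Phi_1^\theta\le C\int_{D_{R+1}}\Phi_2^\theta$.
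\end{proof}

We measure the weight of slow paths by
\[
K(T)\triangleq\int k_{T+2}(o,y)\,\Xi(\rho(o,y))\,dy,\qquad T\ge1 .
\]

\begin{prop}\label{prop:decay}
There exist $c_0,C>0$ such that $K(T)\le Ce^{-c_0T}$ for all $T\ge1$.
\end{prop}
\begin{proof}
By \eqref{eq:sub1} and (S3), there is a constant $C_0$ such that
\begin{equation}\label{eq:Ksub}
K(T+T')\le C_0K(T)K(T')\qquad\forall T,T'\ge1 .
\end{equation}
By H\"older's inequality and \eqref{eq:critical}, uniformly in $T$,
\[
\int_{D_R}k_T(o,y)dy\le(CR^3)^{3/4}|D_R|^{1/4}\le CR^3e^{\kappa R/4}.
\]
In view of (S2), the shell $R-1\le\rho(o,y)\le R$ contributes at most $CR^4e^{-\kappa R/4}$ to $K(T)$. So $K$ is bounded, and the integral defining it converges uniformly in $T$. Because of \eqref{eq:Ksub}, it suffices to find one $T$ with $C_0K(T)<1$.

Suppose that there is none. By the uniform convergence, there exist $R$ and $c>0$ such that $\int_{D_R}k_T(o,y)dy\ge c$ for all $T\ge3$. Let $Y_T\triangleq\int_{D_R}\hat Z_{0,T}(o,y)dy$. Concavity gives
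\[
\E\hat Z_T^\theta\ge\E Y_T^\theta\ge c|D_R|^{\theta-1}=:c_1\qquad\forall T\ge3 .
\]
For $3\le r\le t-3$, one has
\[
\pi_{r,t}(D_R)\,\hat Z_t(o)=\int_{D_R}\hat Z_{0,r}(o,y)\,\hat Z_{r,t}\one(y)\,dy .
\]
The right hand side is $Y_r$ times an average of the field $\hat Z_{r,t}\one$, which is independent of $\hat Z_{0,r}$. By concavity again, its moment of order $\theta$ is at least $\E Y_r^\theta\,\E\hat Z_{t-r}^\theta\ge c_1^2$. H\"older's inequality and \eqref{eq:critical} then give
\[
c_1^2\le\big(\E\,\pi_{r,t}(D_R)^{4\theta}\big)^{1/4}\big(\E\hat Z_t^{\theta_*}\big)^{3/4}\le\big(\E\,\pi_{r,t}(D_R)^{\theta}\big)^{1/4}\le q_{r,t}(D_R)^{\theta/4}.
\]
Thus $q_{r,t}(D_R)$ is bounded below, uniformly in $3\le r\le t-3$. By \eqref{eq:chaos} and \eqref{eq:cover}, $\Var(h_t)\ge c(t-6)$. This contradicts \eqref{eq:sublinear}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:escape} and Theorem \ref{thm:ball}}

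Fix $\delta\in(0,1/2)$ so small that
\begin{equation}\label{eq:delta}
(\kappa+C_1+2a+3)\,\delta\le c_0/4,
\end{equation}
where $C_1$ is the constant in \eqref{eq:K3}. By enlarging $C$, we may assume in both statements that $r\ge2/\delta$.

Let $g\ge0$ be supported in $D_{\delta r}$ and independent of the noise on $[0,r]$. Since $\Xi(\rho)\ge e^{-\kappa\rho/2}$, the bound \eqref{eq:sub2} and Proposition \ref{prop:decay} show that
\[
\E\big[(\hat Z_{0,r}g(o))^\theta\,\big|\,g\big]\le Ce^{\kappa\delta r/2}K(r-1)\Big(\int g\Big)^\theta\le Ce^{-3c_0r/4}\Big(\int g\Big)^\theta .
\]
By Markov's inequality,
\begin{equation}\label{eq:slow}
\PP\Big(Z_{0,r}g(o)>e^{\gamma r-c_0r/2}\int g\Big)\le Ce^{-c_0r/4}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:escape}]
Set
\[
r'\triangleq(1-\delta)r,\qquad U\triangleq Z_{r,t}\one,\qquad U'\triangleq Z_{r',t}\one=Z_{r',r}U .
\]
We compare both the numerator and the denominator of $\pi_{r,t}(D_{\delta r})$ with $U'(o)$.

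For the numerator, apply \eqref{eq:slow} with $g=U\one_{D_{\delta r}}$. By \eqref{eq:K3}, $\int g\le e^{C_1\delta r}P_{\delta r}U(o)$. By \eqref{eq:jensen} with $b=-1$ and Markov's inequality, $P_{\delta r}U(o)\le e^{(2a+1)\delta r}U'(o)$ outside an event of probability $e^{-\delta r}$. Hence, outside an event of probability $Ce^{-cr}$,
\begin{equation}\label{eq:num}
Z_t(o)\,\pi_{r,t}(D_{\delta r})=Z_{0,r}g(o)\le e^{\gamma r-c_0r/2+(C_1+2a+1)\delta r}\,U'(o).
\end{equation}

For the denominator, Jensen's inequality gives $Z_t(o)\ge Z_{r'}(o)U'(o)e^\zeta$, where
\[
\zeta\triangleq\int\big(\log U'(y)-\log U'(o)\big)\,\pi_{r',r'}(dy).
\]
The field $\log U'$ has the law of $h_{t-r'}$ and is independent of $\pi_{r',r'}$. It follows from \eqref{eq:poinc} and Lemma \ref{lem:fast} that
\[
\E\zeta^2\le\int\E\big[(h_{t-r'}(y)-h_{t-r'}(o))^2\big]\,q_{r',r'}(dy)\le\min\{Cr,4V(t)\}.
\]
Apply Chebyshev's inequality to $\zeta$, and \eqref{eq:conc} to $Z_{r'}(o)$. Outside an event of probability $Ce^{-cr}+C\min\{r,V(t)\}/r^2$, one obtains
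\begin{equation}\label{eq:den}
Z_t(o)\ge e^{\gamma r'-2\delta r}\,U'(o).
\end{equation}

Since $\gamma r\le\gamma r'$, the inequalities \eqref{eq:num}, \eqref{eq:den} and \eqref{eq:delta} together imply $\pi_{r,t}(D_{\delta r})\le e^{-c_0r/4}$. Taking expectations proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
The second estimate follows from Proposition \ref{prop:escape}, and the third from Lemma \ref{lem:fast}. For the first, apply \eqref{eq:slow} with $r=t$ and $g=\one_{D_{\delta t}}$, for which $\int g\le Ce^{\kappa\delta t}$. By \eqref{eq:conc}, $Z_t(o)\ge e^{(\gamma-\delta)t}$ outside an event of probability $Ce^{-ct}$. So, outside an event of probability $Ce^{-ct}$,
\[
\pi_{t,t}(D_{\delta t})\le Ce^{-c_0t/2+(\kappa+1)\delta t}\le Ce^{-c_0t/4}.\qedhere
\]
\end{proof}

\section{Lower estimates}

In this section, we complete the proof of Theorem \ref{thm:main}-(a). Fix any $s\in(0,\kappa/2)$ and let $t\ge1$. By Lemma \ref{lem:fast} and Markov's inequality, there exists $L\ge1$ such that
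\[
q_{r,t}\big(D_{L\max\{r,1\}}\big)\ge1/2\qquad\forall\,0<r\le t .
\]
For $r\le1$, \eqref{eq:cover} gives $\|q_{r,t}\|_F^2\ge c$. For $r\ge1$, recall that $F^\sharp$ is positive definite and that $F^\flat$ is nonnegative and nonincreasing. Hence
\[
\|q_{r,t}\|_F^2\ge\|q_{r,t}\|_{F^\flat}^2\ge\tfrac14F^\flat(2Lr).
\]
The quantity $w_t^2$ in \eqref{eq:chaos} therefore satisfies
\[
w_t^2\ge c+\frac{\beta^2}{8L}\int_{2L}^{2Lt}F^\flat(r)\,dr\ge c'\Big(1+\int_0^tF^\flat(r)\,dr\Big)\ge c''S(t).
\]
The last step uses the integrability of $F^\sharp$. This is the lower bound on the variance.

For the bound in probability, let $X\triangleq h_t(o)-\E h_t$. The projection of $X$ on the first chaos is $w_t\mathcal N$ with $\mathcal N$ standard normal. By H\"older's inequality,
\[
w_t=\E[X\mathcal N]\le\frac{w_t}2+\|X\|_{L^2}\|\mathcal N\|_{L^4}\,\PP\big(|X|>w_t/2\big)^{1/4}.
\]
The upper bound already proved gives $\|X\|_{L^2}^2\le CS(t)\le C'w_t^2$. It follows that $\PP(|X|>w_t/2)\ge c$. The proof of Theorem \ref{thm:main} is complete.

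\section{Gaussian limit for $\alpha\in(0,1)$}

\subsection{Proof of Theorem \ref{thm:clt}-(a)}

Let $0<\varepsilon\le\min\{\delta,v/3\}$, and choose $s$ with $16\beta^2F^\flat(0)\le\varepsilon$. By \eqref{eq:split}, $F^\flat(r)\sim Ar^{-\alpha}$. We show that the bracket \eqref{eq:bracket} is close to
\[
\Sigma_t^2=\beta^2\int_0^tA(2vr)^{-\alpha}dr .
\]
For $\xi\in(0,1)$ and $r=\xi t$, define
\[
R_t(\xi)\triangleq t^\alpha\int\big|F^\flat(\rho(y,z))-A(2vr)^{-\alpha}\big|\,\Gamma_r(dy,dz).
\]
Then $\E|\langle N\rangle_t-\Sigma_t^2|\le\beta^2t^{1-\alpha}\int_0^1R_t(\xi)d\xi$.

On the set $\{\rho(y,z)>\delta r\}$ the integrand is at most $C_sr^{-\alpha}$. The complement has $\Gamma_r$-measure at most $\min\{1,C/r\}$, by \eqref{eq:apart}. Consequently $R_t(\xi)\le C_s\xi^{-\alpha}$ for all $t$. For fixed $\xi$, the complement contributes $O(t^{\alpha-1})=o(1)$ to $R_t(\xi)$. Moreover, the assumption on the speed, Lemma \ref{lem:sep} and the triangle inequality show that
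\[
\Gamma_r\big(|\rho(y,z)-2vr|\le3\varepsilon r\big)\to1\qquad\text{as }t\to\infty .
\]
Hence $\limsup_{t\to\infty}R_t(\xi)\le C\varepsilon\xi^{-\alpha}$, with $C$ independent of $\varepsilon$ and $s$. By the reverse Fatou lemma,
\[
\limsup_{t\to\infty}\Sigma_t^{-2}\,\E\big|\langle N\rangle_t-\Sigma_t^2\big|\le C\varepsilon .
\]

By the Dambis--Dubins--Schwarz theorem, on an enlarged probability space one has $N_t=\mathsf b(\langle N\rangle_t)$. Here $\mathsf b$ is a standard Brownian motion, and $\langle N\rangle_t$ is a bounded stopping time of its filtration. Therefore
\[
\E\big[(N_t-\mathsf b(\Sigma_t^2))^2\big]=\E\big|\langle N\rangle_t-\Sigma_t^2\big|.
\]
On the other hand, $h_t-\E h_t-N_t$ is bounded in $L^2$ uniformly in $t$, by \eqref{eq:poinc}. So the quadratic Wasserstein distance between the law of $(h_t-\E h_t)/\Sigma_t$ and $N(0,1)$ has upper limit at most $C\sqrt\varepsilon$. As $\varepsilon$ is arbitrary, this distance tends to zero. This gives both the convergence in law and the convergence of the variance.

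\subsection{Proof of Theorem \ref{thm:clt}-(b)}

Suppose that $\gamma=0$, and let $E\triangleq\{|\rho(o,B_{\xi t})-\kappa\xi t|>\varepsilon t\}$. By \eqref{eq:DM}, there is $c>0$ such that $\mathbb P_o(E)\le e^{-ct}$ for large $t$. Since $\E[Z_tQ_t(E)]=\mathbb P_o(E)$,
\[
\E Q_t(E)\le e^{ct/2}\,\mathbb P_o(E)+\PP\big(Z_t<e^{-ct/2}\big).
\]
This tends to zero by \eqref{eq:conc}. Thus the polymer has speed $\kappa=d-1$.

Next, suppose that $\E Z_t^2=e^{o(t)}$. For $\theta\in(0,1)$, H\"older's inequality gives $1=(\E Z_t)^{2-\theta}\le\E Z_t^\theta\,(\E Z_t^2)^{1-\theta}$, so $\Lambda(\theta)=0$. By \eqref{eq:conc}, $\gamma\ge-a\theta$ for every such $\theta$. Hence $\gamma=0$.

Finally, suppose that $\gamma<0$, and take $\theta\in(\theta_*,1)$. Apply \eqref{eq:key} with $R=\ell T$, where $\ell\triangleq\kappa(2/\theta-1)$. By \eqref{eq:jensen} and \eqref{eq:DM}, its left hand side is at least
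\[
e^{-a\theta(1-\theta)T}\int_{D_{\ell T}}p_T(o,y)^\theta dy\ge\exp\Big(T\Big[\kappa\ell-\frac{\theta(\ell+\kappa)^2}4-a\theta(1-\theta)\Big]+o(T)\Big).
\]
The expression in square brackets equals $(1-\theta)(\kappa^2/\theta-a\theta)$, and it cannot exceed $\Lambda(\theta)\le0$. So $a\theta^2\ge\kappa^2$, which implies $\beta^2F(0)>2(d-1)^2$. This proves the last assertion of the theorem.

\end{document}
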